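# A short proof of Matsuno's theorem on rank-two Rarita–Schwinger fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuno proved that a Rarita–Schwinger field of rank two almost everywhere on a simply connected spin 3-manifold determines a global trans-Sasakian η-Einstein structure. The difficulty is to extend the kernel of the field smoothly across its zeros. We do this by Taylor expansion at a single zero. Beyond the classical fact that zeros have finite order, the argument uses only calculus. We also give a short proof of Matsuno's rank dichotomy.

## 1. Introduction

Let $(M,g)$ be a smooth connected Riemannian spin 3-manifold with spinor bundle $\Sigma$. For a positive orthonormal frame $e_1,e_2,e_3$, let $\gamma_i$ be Clifford multiplication by $e_i$, with
$$\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij},\qquad \gamma_1\gamma_2\gamma_3=1.$$
A *Rarita–Schwinger (RS) field* is a smooth $\Sigma$-valued 1-form $\Psi$ such that
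$$\sum_i\gamma_i\Psi(e_i)=0,\qquad D\Psi:=\sum_i\gamma_i\nabla_{e_i}\Psi=0.\tag{1}$$
Its rank and kernel at $p$ are those of the real linear map $\Psi_p:T_pM\to\Sigma_p$. We write $Z$ for its zero set.

A unit vector field $\xi$ defines an almost contact metric structure $(\phi,\xi,\eta,g)$ by $\eta=g(\xi,\cdot)$ and $\phi X=\xi\times X$. In dimension three, this structure is *trans-Sasakian* and *η-Einstein* exactly when
$$\nabla_X\xi=-\alpha\,\phi X+\beta\,(X-\eta(X)\xi),\qquad \operatorname{Ric}=\lambda g+\nu\,\eta\otimes\eta\tag{2}$$
for smooth functions $\alpha,\beta,\lambda,\nu$. The first equation is equivalent to the usual condition on $\nabla\phi$, because $(\nabla_X\phi)Y=\nabla_X\xi\times Y$.

**Theorem 1 (Matsuno [M, Theorem 4.6]).** *Let $\Psi$ be an RS field of rank two almost everywhere. Then $\ker\Psi|_{M\setminus Z}$ extends uniquely to a smooth line field on $M$, and every local unit section of this line field satisfies (2).*

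*In particular, if $M$ is simply connected, it carries a trans-Sasakian η-Einstein structure $(\phi,\xi,\eta,g)$ with $\ker\Psi_p=\mathbb R\xi_p$ whenever $\Psi_p\neq0$. The field $\xi$ is unique up to sign.*

No completeness or analyticity is assumed.

### The known proof

The only earlier proof I know is the one in [M]. Away from $Z$ it is a short computation. The extension across $Z$ [M, Lemmas 4.4 and 4.5, Appendix B] has four stages.

1. Bär's nodal set theorem [B] shows that $Z$ has locally finite one-dimensional Hausdorff measure.
2. Jacobi fields and an analysis of the set of limiting directions give a continuous extension, and show that $Z$ is locally an arc.
3. On a transversal disc, in isothermal coordinates, the kernel satisfies two quasilinear second-order elliptic equations.
4. An energy estimate, a capacity argument, Hölder estimates and Schauder estimates remove the singularity of these equations.

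### What is new

We replace these stages by two elementary observations.

* At a zero, the first nonzero Taylor term of $\Psi$ has constant kernel and vanishes only on a line. So the kernel of $\Psi$ is automatically smooth *in polar coordinates* on a transversal disc.
* On that disc the kernel satisfies a single first-order equation of Cauchy–Riemann type. Comparing powers of the radius in this equation turns smoothness in polar coordinates into smoothness.

The proof of Theorem 1 occupies Sections 2–4. It uses no nodal set theorem, Hausdorff measure, isothermal coordinates, weak solutions or elliptic regularity estimates, and it assumes no result of [M]. The abstract extension lemma for line fields [M, Lemma 4.5] is bypassed, not reproved.

Section 5 is not needed for Theorem 1. It replaces the cubic estimates of [M, Appendix A], on which the rank dichotomy rests, by a short linear computation.

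Section 2 is a streamlined version of Matsuno's local computations. The idea of working on a transversal disc and then following geodesics is also taken from [M]. Studying the first nonzero Taylor term is standard for nodal sets [B] and for harmonic morphisms [F]. The closest analogue is Baird and Wood's extension of the foliation defined by a harmonic morphism of a 3-manifold across its critical points [BW].

### The analytic input

Write $\Delta=\operatorname{tr}\nabla^2$. We use Aronszajn's unique continuation theorem [A] (see also [K]), which the proof in [M] needs as well.

**(UC)** *Let $\sigma$ be a smooth section of a vector bundle with metric and connection over a connected Riemannian manifold. Suppose that locally $|\Delta\sigma|\le C(|\sigma|+|\nabla\sigma|)$. If $\sigma$ vanishes to infinite order at one point, then $\sigma\equiv0$.*

Let $s$ be the scalar curvature. For an RS field, the Lichnerowicz formula [LM, Theorem II.8.17] reads
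$$(\Delta\Psi)(X)=\tfrac s4\Psi(X)-\sum_{i<j}\gamma_i\gamma_j\Psi(R(e_i,e_j)X).\tag{3}$$
So **every zero of an RS field $\Psi\not\equiv0$ has finite order**. This is the only use of (UC) in the proof of Theorem 1.

## 2. Away from the zeros

Let $\Psi$ be any RS field. Put $\psi_i=\Psi(e_i)$ and $T_{ij}=(\nabla_{e_i}\Psi)(e_j)$. Our conventions give $\gamma_2\gamma_1=\gamma_3$, $\gamma_3\gamma_2=\gamma_1$ and $\gamma_1\gamma_3=\gamma_2$. The first equation of (1) therefore says
$$\psi_3=\gamma_1\psi_2-\gamma_2\psi_1.\tag{4}$$
The second says that, for every vector field $\xi$,
$$\sum_i\gamma_i\nabla_{e_i}(\Psi(\xi))=\sum_i\gamma_i\Psi(\nabla_{e_i}\xi).\tag{5}$$

We need two further identities:
$$d^\nabla\Psi=0\quad(\text{that is, }T_{ij}=T_{ji}),\qquad \sum_i\gamma_i\Psi(\operatorname{Ric}e_i)=0.\tag{6}$$

For the first, (1) gives $\sum_i\gamma_iT_{ij}=0$ and, after differentiation, $\sum_i\gamma_iT_{ji}=0$. Write $T_{ij}-T_{ji}=\gamma_kf_k$ for cyclic $(i,j,k)$. Subtracting the two equations gives $f_2+f_3=f_3+f_1=f_1+f_2=0$. Hence all $f_k$ vanish.

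For the second, take a Ricci eigenframe at a point, with eigenvalues $\rho_k$. For cyclic $(i,j,k)$, the plane $e_i\wedge e_j$ has sectional curvature $\frac s2-\rho_k$, and the spinor curvature is $R^\Sigma(e_i,e_j)=\frac12(\frac s2-\rho_k)\gamma_k$. Hence
$$0=(d^\nabla d^\nabla\Psi)(e_1,e_2,e_3)=\tfrac12\sum_k(\tfrac s2-\rho_k)\gamma_k\psi_k=-\tfrac12\sum_k\rho_k\gamma_k\psi_k .$$

**Lemma 2.** *An RS field never has rank one. On an open set where it has rank two, every smooth unit section $\xi$ of its kernel satisfies (2).*

*Proof.* Suppose that $\Psi\neq0$ at a point and that $e_1$ lies in the kernel there. By (4),
$$(\psi_1,\psi_2,\psi_3)=(0,\Phi,\gamma_1\Phi),\qquad\Phi\ne0.$$
The spinors $\Phi,\gamma_1\Phi,\gamma_2\Phi,\gamma_3\Phi$ have equal length and are orthogonal for the real inner product. So the rank is two.

For an endomorphism $E$ of the tangent space, put $a_i=g(Ee_i,e_2)$ and $b_i=g(Ee_i,e_3)$. Then
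$$\sum_i\gamma_i\Psi(Ee_i)=\bigl(-b_1+a_1\gamma_1+(a_2-b_3)\gamma_2+(a_3+b_2)\gamma_3\bigr)\Phi.\tag{7}$$
Take $e_1=\xi$. The left side vanishes for $E=\nabla\xi$ by (5), and for $E=\operatorname{Ric}$ by (6). In both cases
$$a_1=b_1=0,\qquad a_2=b_3,\qquad a_3=-b_2.$$
Since $\nabla\xi$ takes values in $\xi^\perp$ and $\operatorname{Ric}$ is symmetric, these are the two equations (2). ∎

## 3. A calculus lemma

Write $z=re^{i\theta}$. Call a function on a punctured disc $0<|z|<\varepsilon$ *polar-smooth* if it extends to a smooth function of $(r,\theta)\in[0,\varepsilon)\times S^1$. Let $\mathcal O_m$ be the set of functions $r^mv$ with $v$ polar-smooth. We use two facts.

* By Taylor's formula in $r$, we have $r^mv(r,\theta)-r^mv(0,\theta)\in\mathcal O_{m+1}$.
* The operator $\partial_{\bar z}=\frac12e^{i\theta}(\partial_r+\frac ir\partial_\theta)$ and its conjugate $\partial_z$ map $\mathcal O_{m+1}$ into $\mathcal O_m$. So an element of $\mathcal O_{m+1}$, extended by zero at the origin, is of class $C^m$.

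**Lemma 3.** *Let $A,B$ be smooth complex functions near $(0,0)\in\mathbb C^2$, with $A(0,0)=0$. Suppose that $u\in\mathcal O_1$ satisfies*
$$u_{\bar z}=A(z,u)\operatorname{Re}u_z+B(z,u)\qquad(z\neq0).\tag{8}$$
*Then $u$, extended by $u(0)=0$, is smooth.*

*Proof.* It suffices to find, for every $m\ge1$, a polynomial $Q(z,\bar z)$ with $w:=u-Q\in\mathcal O_m$. For $m=1$ take $Q=0$.

Given $Q$ for some $m$, write $w=r^mv$ and put $h=r^mv(0,\theta)$. Then $u-(Q+h)\in\mathcal O_{m+1}$. So we need only show that $h$ is a polynomial.

We have $Q(0)=0$, so the function
$$G=A(z,Q)\operatorname{Re}Q_z+B(z,Q)-Q_{\bar z}$$
is smooth near $0$. By (8),
$$w_{\bar z}-G=A(z,u)\operatorname{Re}w_z+\bigl(A(z,u)-A(z,Q)\bigr)\operatorname{Re}Q_z+B(z,u)-B(z,Q).$$
The right side is $O(r^m)$, because $A(z,u)=O(r)$, $w_z=O(r^{m-1})$ and $u-Q=O(r^m)$. Thus $h_{\bar z}=G+O(r^m)$. Since $h_{\bar z}$ is homogeneous of degree $m-1$,
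$$h_{\bar z}(z)=\lim_{\tau\downarrow0}\tau^{1-m}G(\tau z)\qquad(z\ne0).$$
By Taylor's formula for $G$, this limit is a homogeneous polynomial of degree $m-1$ in $z,\bar z$.

Integrate it in $\bar z$ to get a homogeneous polynomial $h_0$ of degree $m$ with $(h-h_0)_{\bar z}=0$. Then $(h-h_0)/z^m$ is holomorphic on $\mathbb C\setminus\{0\}$ and constant on rays, so it is a constant $c$. Hence $h=h_0+cz^m$ is a polynomial. ∎

## 4. Proof of Theorem 1

The set where $\Psi$ has rank three is open and has measure zero, so it is empty. By Lemma 2, $\Psi$ has rank two on the dense open set $M\setminus Z$.

Fix $p\in Z$. We construct a smooth unit vector field $V$ near $p$ with $\Psi(V)=0$.

### Step 1. The leading Taylor term

Choose positive coordinates $x_1,x_2,x_3$ centred at $p$ and orthonormal at $p$, and trivialize $\Sigma$ near $p$. The zero has finite order $k$, so
$$\Psi=P+O(|x|^{k+1}),\qquad P=\sum_iP_i\,dx_i\not\equiv0,$$
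where the $P_i$ are $\Sigma_p$-valued homogeneous polynomials of degree $k$.

Take the lowest-order terms in (1) and in the real exterior product $\psi_1\wedge\psi_2\wedge\psi_3=0$. They show that $P$ is an RS field on Euclidean $\mathbb R^3$, of rank at most two. So Section 2 applies to $P$. In particular $dP=0$.

Put $f=\sum_ix_iP_i$. By $dP=0$ and Euler's identity, $df=(k+1)P$, so $f\not\equiv0$. On a ball where $f\ne0$, the kernel of $P$ is spanned by a smooth unit field $\zeta$. The position vector $x$ is not in this kernel, so $\zeta\times x\ne0$.

By homogeneity, $\zeta$ is constant in the radial direction. So (2), applied to $\zeta$, gives
$$0=|\nabla_x\zeta|^2=(\alpha^2+\beta^2)\,|\zeta\times x|^2 .$$
Hence $\alpha=\beta=0$, and $\zeta$ is constant on the ball.

Rotate the coordinates so that $\zeta=\partial_1$. The polynomial $P_1$ vanishes on a ball, hence everywhere. By (4), $P_3=\gamma_1P_2$. Now $dP=0$ says
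$$\partial_1P_2=0,\qquad\partial_3P_2=\gamma_1\partial_2P_2 .$$
The second equation is the Cauchy–Riemann equation for the complex structure $\gamma_1$ on $\Sigma_p$. So $P_2=(x_2+x_3\gamma_1)^k\Phi_0$ for a constant spinor $\Phi_0\neq0$. Consequently,
$$\ker P=\mathbb R\partial_1\quad\text{at every point off the }x_1\text{-axis}.\tag{9}$$

### Step 2. Extension on a transversal disc

Let $z=x_2+ix_3=re^{i\theta}$, and let $S=\{x_1=0,\ |z|<\varepsilon\}$. Regard $\Psi$ at points of $S$ as a real $4\times3$ matrix.

By Taylor's formula, $r^{-k}\Psi$ is polar-smooth, and its value at $r=0$ is $P(0,\cos\theta,\sin\theta)$. By (9), for small $\varepsilon$ it has constant rank two on $[0,\varepsilon)\times S^1$. Its kernel therefore depends smoothly on $(r,\theta)$.

Thus $S\cap Z=\{p\}$. Moreover, along $S\setminus\{p\}$ the kernel of $\Psi$ is spanned by a polar-smooth unit vector $\xi$ that equals $\partial_1$ at $r=0$.

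Write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$, extend $g$ complex bilinearly, and put
$$u=g(\xi,\bar\partial)\in\mathcal O_1 .$$
A unit vector near $\partial_1$ is a smooth function of its base point and its inner products with $\partial_2$ and $\partial_3$. So $\xi$ is given by a function of $(z,u)$ that is smooth near $(0,0)$.

On $S\setminus\{p\}$, Lemma 2 gives
$$g(\nabla_X\xi,Y)+g(\nabla_Y\xi,X)=2\beta\bigl(g(X,Y)-\eta(X)\eta(Y)\bigr).$$
For $(X,Y)=(\bar\partial,\bar\partial)$ and $(X,Y)=(\partial,\bar\partial)$, this becomes
$$\begin{aligned}
u_{\bar z}-g(\xi,\nabla_{\bar\partial}\bar\partial)&=\beta\,\bigl(g(\bar\partial,\bar\partial)-u^2\bigr),\\
\operatorname{Re}u_z-g(\xi,\nabla_{\partial}\bar\partial)&=\beta\,\bigl(g(\partial,\bar\partial)-|u|^2\bigr).
\end{aligned}$$
Eliminating $\beta$ gives (8), with
$$A=\frac{g(\bar\partial,\bar\partial)-u^2}{g(\partial,\bar\partial)-|u|^2},\qquad B=g(\xi,\nabla_{\bar\partial}\bar\partial)-A\,g(\xi,\nabla_\partial\bar\partial).$$
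At $p$ we have $g(\bar\partial,\bar\partial)=0$ and $g(\partial,\bar\partial)=\frac12$. So $A$ and $B$ are smooth functions of $(z,u)$ near $(0,0)$, and $A(0,0)=0$.

By Lemma 3, $u$ is smooth. Hence $\xi$ is smooth on all of $S$, with $\xi_p=\partial_1$.

### Step 3. Extension along geodesics

The vector $\xi_p$ is transverse to $S$. After shrinking $S$, the map
$$(t,q)\longmapsto\exp_q(t\,\xi_q),\qquad |t|<\delta,\quad q\in S,$$
therefore defines smooth coordinates $(t,x_2,x_3)$ near $p$, for small $\delta$. In these coordinates let $V=\partial_t$ and $J=\partial_{x_2}$. The field $V$ is smooth and has unit length.

Let $W$ be the open set of points $(t,q)$ such that the closed geodesic segment from $(0,q)$ to $(t,q)$ misses $Z$. Outside $Z$, the integral curves of $\ker\Psi$ are geodesics, by (2). Uniqueness of geodesics gives $\Psi(V)=0$ on $W$. Since $d^\nabla\Psi=0$ and $[V,J]=0$,
$$\nabla_V(\Psi(J))=\nabla_J(\Psi(V))=0\quad\text{on }W.\tag{10}$$

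Let $q\neq p$. At $(0,q)$ the kernel of $\Psi$ is $\mathbb RV$, so $\Psi(J)\neq0$ there. By (10), $|\Psi(J)|$ is a positive constant on the interval $\{t:(t,q)\in W\}$. An endpoint of this interval inside $(-\delta,\delta)$ would be a zero of $\Psi$, so there is no such endpoint.

Thus $W=\{q\ne p\}$. By continuity, $\Psi(V)=0$ on the whole coordinate neighbourhood, as required.

### Conclusion

The local line fields $\mathbb RV$ agree with $\ker\Psi$ outside $Z$. Since $M\setminus Z$ is dense, they patch with $\ker\Psi$ to a smooth line field $L$ on $M$, and this extension is unique.

Let $\xi$ be a local unit section of $L$. By Lemma 2, (2) holds outside $Z$, with
$$\alpha=\tfrac12\operatorname{tr}(\phi\circ\nabla\xi),\quad \beta=\tfrac12\operatorname{tr}\nabla\xi,\quad \lambda=\tfrac12\bigl(s-\operatorname{Ric}(\xi,\xi)\bigr),\quad \nu=s-3\lambda .$$
These expressions are smooth across $Z$. So (2) holds on the whole domain of $\xi$, by continuity.

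If $M$ is simply connected, the double cover formed by the unit vectors of $L$ is trivial. So $L$ has exactly two global unit sections, $\pm\xi$. ∎

**Remark.** By continuity, (10) also holds on the geodesic $q=p$. So $\Psi(J)=\Psi(V)=0$ there, and Lemma 2 gives $\Psi=0$ there. This recovers the fact, proved in [M, Appendix B], that $Z$ is locally a single geodesic tangent to $L$.

## 5. The rank dichotomy and the converse

**Lemma 4.** *Suppose that an RS field $\Psi$ has rank two at $q$. On a connected neighbourhood of $q$ there is a smooth spinor $\chi$ that vanishes exactly where $\Psi$ has rank two and satisfies $|\Delta\chi|\le C(|\chi|+|\nabla\chi|)$.*

*Proof.* Near $q$, the least eigenvalue of the real symmetric operator $\Psi^*\Psi$ is simple. Choose a smooth unit eigenvector $\xi=e_1$ for it, complete it to a frame, and put $\chi=\psi_1$. Then $|\chi|^2$ is the least eigenvalue, so $\chi$ has the stated zero set. Also $\chi$ is orthogonal to the independent spinors $\psi_2,\psi_3$.

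Let $\pi$ be the real orthogonal projection onto $\{\psi_2,\psi_3\}^\perp$. Write $\approx$ for equality up to $O(|\chi|+|\nabla\chi|)$ near $q$. Since $\pi$ is smooth and $\chi=\pi\chi$, the product rule gives
$$\Delta\chi\approx\pi\Delta\chi=\pi\Bigl[\Psi(\Delta\xi)+(\Delta\Psi)(\xi)+2\sum_{i,j}g(\nabla_{e_i}\xi,e_j)T_{ij}\Bigr].$$
We show that each of the three terms is $\approx0$.

*First term.* For every smooth vector field $Y$, we have $\pi\Psi(Y)=g(Y,\xi)\chi\approx0$.

*Second term.* For this computation only, use a Ricci eigenframe. Then (3), (1) and (6) give
$$(\Delta\Psi)(e_i)=\tfrac s4\psi_i+\gamma_i\sum_{j\neq i}(\rho_i+\rho_j-\tfrac s2)\gamma_j\psi_j=(2\rho_i-\tfrac s4)\psi_i,$$
as in [M, Appendix A]. So $(\Delta\Psi)(\xi)=\Psi(Y)$ with $Y=2\operatorname{Ric}\xi-\frac s4\xi$, and the argument for the first term applies.

*Third term.* By (4), $\psi_3\approx\gamma_1\psi_2$. So (7) holds up to $\approx$ for $E=\nabla\xi$ and $\Phi=\psi_2$. Its left side is $\approx0$ by (5). Since $|\psi_2|$ is bounded below,
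$$a_1\approx b_1\approx a_2-b_3\approx a_3+b_2\approx0 .$$
The tensor $T$ is symmetric, so $\sum_iT_{ii}=-\sum_{i,j}\gamma_j\gamma_iT_{ij}=0$. Hence
$$\sum_i(a_iT_{i2}+b_iT_{i3})\approx a_2(T_{22}+T_{33})=-a_2T_{11}.$$
Finally, $T_{11}=\nabla_\xi\chi-a_1\psi_2-b_1\psi_3\approx0$. ∎

**Theorem 5 ([M, Proposition 3.2]).** *Let $\Psi\not\equiv0$ be an RS field. Then $Z$ has measure zero. Either $\Psi$ has rank two on all of $M\setminus Z$, or it has rank three almost everywhere.*

*Proof.* The regular zeros of a smooth real function form a hypersurface. So its differential vanishes almost everywhere on its zero set. By iteration, any smooth section vanishes to infinite order at almost every one of its zeros. Hence a section satisfying the inequality in (UC) either vanishes identically or has a zero set of measure zero. In particular, $Z$ has measure zero.

Next, $M\setminus Z$ is connected. Indeed, let $U$ be a component. The section $\mathbf 1_U\Psi$ is locally Lipschitz, because $\Psi=0$ on $\partial U$. It satisfies (1) almost everywhere, hence weakly, so it is smooth by ellipticity of $D$. By (UC) it cannot vanish on a nonempty open set, so there is no other component.

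Suppose that the rank-two set has positive measure. Then some $\chi$ from Lemma 4 vanishes on a set of positive measure, hence identically. So the rank-two set has nonempty interior $\Omega$.

A point of $\overline\Omega\setminus Z$ has rank two, and it lies in $\Omega$ by Lemma 4 and (UC). By connectedness, $\Omega=M\setminus Z$. ∎

For completeness we add the converse of Theorem 1. This argument is Matsuno's.

**Theorem 6 ([M, Theorem 5.2]).** *Suppose that a unit vector field $\xi$ on $M$ satisfies (2), and that $g$ does not have constant curvature. Then every RS field $\Psi\not\equiv0$ has rank two almost everywhere, and $\ker\Psi=\mathbb R\xi$ outside $Z$.*

*Proof.* Put $e_1=\xi$ and $\chi=\psi_1$. By (1) and (6), $\nu\gamma_1\chi=0$. An Einstein 3-manifold has constant curvature, so $\nu\not\equiv0$. Thus $\chi$ vanishes on a nonempty open set.

By (2), (4) and (5),
$$\sum_i\gamma_i\nabla_{e_i}\chi=\gamma_2(\beta\psi_2-\alpha\psi_3)+\gamma_3(\alpha\psi_2+\beta\psi_3)=-(\alpha+\beta\gamma_1)\chi .$$
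Applying the Dirac operator again gives the inequality in (UC). So $\chi\equiv0$. Lemma 2 and the fact that $Z$ has measure zero finish the proof. ∎
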